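\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\tO}{\tilde{O}}
\newcommand{\tOm}{\tilde{\Omega}}
\newcommand{\bal}{\operatorname{bal}}
\newcommand{\spn}{\operatorname{span}}

\title{The Deterministic Parallel Complexity of\\ Bipartite Matching with Demand Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nisan proved that a deterministic algorithm with $r$ rounds of $q$ demand queries cannot tell a bipartite graph with a perfect matching, of size $n$, from one whose matchings have size $\tO(r^{3/2}\sqrt q)$. We improve this threshold to $6r\sqrt q$, even if queries may be made on both sides of the graph. In particular, $\Omega(n/\sqrt q)$ rounds are needed to find a maximum matching.

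Our main result is that this bound is tight: for every $n^{2/3}\le q\le n^2$, an \emph{exact} maximum matching can be found deterministically in $\tO(n/\sqrt q)$ rounds of $q$ demand queries. With queries on both sides this holds for every $1\le q\le n^2$. Such a tradeoff was previously known only for approximate matchings. With $n$ queries per round, the round complexity of maximum matching is thus $\tilde\Theta(\sqrt n)$, where the previous upper bound was the trivial $n$.
\end{abstract}

\section{Introduction}

An unknown bipartite graph $G$ has a set $L$ of $n$ left vertices and a set $R$ of $n$ right vertices. We may think of agents and items, where each agent wants one of the items adjacent to it. We wish to find a maximum matching by questioning the agents, many at a time, and we ask how the number of rounds trades off against the number of questions in a round. Throughout, $\tO$, $\tOm$ and $\tilde\Theta$ hide powers of $\log n$.

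\subsection{The Demand Query Model}

We work in the model of Nisan \cite{N21}.

\begin{definition}
A \emph{demand query} names a left vertex $v$ and an ordering of $R$. Its answer is the first neighbor of $v$ in this ordering, or the fact that $v$ has none. An \emph{OR query} names a left vertex $v$ and a set $S\subseteq R$, and its answer is whether $v$ has a neighbor in $S$. In the \emph{two-sided} variant of the model, the same queries may also be made at right vertices.
\end{definition}

A demand query can simulate an OR query. A parallel algorithm makes at most $q$ queries in each of $r$ rounds, and chooses them using only the answers from earlier rounds. Computation is free. All algorithms in this paper are deterministic.

\subsection{Known Bounds for Deterministic Parallel Algorithms}

The main theorem of \cite{N21} says that $r$ rounds of $q$ OR queries cannot distinguish a perfect matching from a maximum matching of size $O(r\sqrt{qr\log n})$. It extends to demand queries with a further logarithmic loss. For $q=n$ it gives $\tOm(n^{1/3})$ rounds.

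Mehra, Mukhopadhyay and Shah \cite{MMS26} recently found the right exponents for \emph{approximation}. For $rq\ge n$, the best ratio of an algorithm that queries left vertices and outputs a matching lies between
\[
\Omega\Big(\frac{n^2}{r^2q\log(2+rq/n)}\Big)\qquad\text{and}\qquad O\Big(\frac{n^2\log^2n}{r^2q}\Big).
\]
So a constant approximation takes $\tilde\Theta(n/\sqrt q)$ rounds. Their algorithm is greedy, and it yields a maximal matching but not a maximum one.

For the exact problem, the only earlier upper bounds we know are $\lceil n^2/q\rceil$ rounds, by reading the whole graph, and the sequential $O(n^{3/2})$ of \cite{N21}. At $q=n$ this leaves the complexity anywhere between about $\sqrt n$ and $n$.

\subsection{Main Result: The Optimal Tradeoff}

We first sharpen the lower bound.

\begin{theorem}\label{thm:lower}
Consider a deterministic algorithm with $r$ rounds of $q$ two-sided demand queries.
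\begin{enumerate}
\item It cannot distinguish graphs with a perfect matching from graphs whose maximum matching has size at most $6r\sqrt q$.
\item It cannot estimate the maximum matching size within a factor smaller than $n^2/(32r^2q)$.
\end{enumerate}
\end{theorem}

The first part improves the theorem of \cite{N21} by a factor of $\sqrt r$ and removes its logarithms. It is tight up to $O(\log n)$ once $r\ge\log_2n+2$ (Proposition~\ref{prop:greedy}). The second part has the exponents of \cite{MMS26}. It removes their logarithm, and applies to two-sided queries and to size estimation.

One might expect the exact problem to admit a stronger lower bound. Our main result shows that it does not.

\begin{theorem}\label{thm:upper}
For every $n^{2/3}\le q\le n^2$, a deterministic algorithm finds a maximum matching in $\tO(n/\sqrt q)$ rounds of $q$ OR queries. With two-sided OR queries the same holds for every $1\le q\le n^2$.
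\end{theorem}

\begin{corollary}
In these ranges of $q$, with either OR queries or demand queries, each of the following has deterministic round complexity $\tilde\Theta(n/\sqrt q)$: finding a maximum matching, deciding whether a perfect matching exists, and estimating the maximum matching size within a constant factor.
\end{corollary}

Equivalently, for every $r\le n^{2/3}$, a maximum matching in $r$ rounds costs $\tilde\Theta(n^2/r^2)$ queries per round. This covers every $r$ for which the theorem of \cite{N21} is not vacuous. Our algorithm uses the free computation of the model heavily, and we have not tried to reduce the large power of $\log n$ in its bound.

\subsection{Related Techniques}

Blikstad, van den Brand, Efron, Mukhopadhyay and Nanongkai \cite{BBEMN22} find a maximum matching with $\tO(n)$ sequential OR queries on \emph{arbitrary} sets of edges, by running a cutting plane method on the dual. We also work in the dual, but we need many cuts to make progress at once. For this we replace volume by a potential built from the rate--distortion function (see \cite{B72}). We combine it with multiplicative weights on the pairs, in the spirit of \cite{C95,A24}. This is the new part of the argument (Sections~\ref{sec:pot} and~\ref{sec:solver}), and it yields a dual solution that violates each edge slightly.

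To pass to an exact solution we adapt the directed expander hierarchies of Bernstein, Blikstad, Li, Saranurak and Tu \cite{BBST24,BBLST25}. The vertex order, the star-shaped shortcuts and the bottom-up construction in Sections~\ref{sec:flow} and~\ref{sec:level} are their ideas. Fake arcs and pruning are standard tools of expander decomposition (see \cite{SW19,CGLNPS20}). We prove the versions we need, citing only the cut-matching game \cite{KRV09}.

Our adversary, with its random vertex cover and heavy vertices, refines that of \cite{N21}. Like the adversary of \cite{MMS26}, it handles demand queries directly.

\subsection{Fewer Queries per Round?}

One case remains open. When only left vertices are queried and $q<n^{2/3}$, we obtain only $\tO(n^{4/3}/q)$ rounds, by slowing down the algorithm for $q=n^{2/3}$.

\vspace{0.1in}
\noindent
{\bf Open Problem:} Do $\tO(n/\sqrt q)$ rounds suffice for all $q$ when only left vertices are queried? For $q=1$ this is essentially the first open problem of \cite{N21}.

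\section{The Algorithm}

Assume that $n$ is large, and put $V=L\cup R$ and $d=\lceil\sqrt q\rceil$. A \emph{batch} is $O(\log n)$ rounds of $O(d^2)$ OR queries, so our goal is to use $\tO(n/d)$ batches. We assume that $d\ge n^{1/3}$ or that queries are two-sided.

A \emph{pair} is an element of $L\times R$. At any moment, $G^-$ is the set of pairs confirmed to be edges and $G^+$ is the set of pairs not yet refuted, so $G^-\subseteq G\subseteq G^+$. The pairs in $U=G^+\setminus G^-$ are \emph{open}, and the others are \emph{settled}. For a set $H$ of pairs, $\nu(H)$ is its maximum matching size. A set $S\subseteq V$ is \emph{$H$-closed} if $(v,u)\in H$ and $v\in S$ imply $u\in S$.

The algorithm computes with probability distributions, but it never samples from them.

\subsection{Warmup: Listing Neighbors}

Given $v\in L$, $S\subseteq R$ and $k\ge1$, we can find either $k$ neighbors of $v$ in $S$ or all of them, in $\lceil\log_2n\rceil+1$ rounds of $2k$ OR queries. First query $S$. Then repeatedly halve the sets that answered yes, query the halves, and keep at most $k$ of the positive ones. If a positive set is ever dropped, we end with $k$ neighbors. Otherwise we find them all. We call this \emph{listing up to $k$ neighbors}.

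The block-greedy idea of \cite{MMS26} now shows that the first part of Theorem~\ref{thm:lower} is nearly tight.

\begin{proposition}\label{prop:greedy}
If $q\ge2$ and $r\ge\lceil\log_2n\rceil+1$, then $r$ rounds of $q$ OR queries find a matching of size $\Omega(\min(n,r\sqrt q/\log n))$ in any graph that has a perfect matching.
\end{proposition}

\begin{proof}
Let $k=\lfloor\sqrt{q/2}\rfloor$. Repeatedly take $k$ new left vertices, list up to $k$ unmatched neighbors of each, and extend the matching greedily. A processed vertex stays unmatched only if all its neighbors are matched. As a perfect matching exists, at least half of the processed vertices are matched.
\end{proof}

The exact algorithm uses a weighted form of this step.

\begin{lemma}\label{lem:probe}
Let $B$ be a set of open pairs with nonnegative weights $w$, let $1\le k\le d$, and put $\lambda=\min(1,d^2/(kn))$. One batch either confirms a matching of size $k$ in $B$, or settles pairs of $B$ of total weight at least $\lambda w(B)/2$.
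\end{lemma}

\begin{proof}
Rank the left vertices by the weight of their pairs in $B$. For each of the first $k+\lceil\lambda n\rceil$ of them (or all, if there are fewer), list up to $k$ neighbors along $B$. Also query the $d^2$ heaviest pairs of $B$ individually. This takes $O(d^2)$ queries per round.

If $k$ vertices each list $k$ neighbors, we match them greedily. Otherwise all but at most $k$ of the chosen vertices have all their pairs in $B$ settled. These pairs weigh at least $\lambda$ times the total weight at the vertices of rank greater than $k$. The first $k$ vertices have at most $kn$ pairs, so the $d^2$ heaviest pairs weigh at least $\lambda$ times the weight at those vertices. One of these two bounds is at least $\lambda w(B)/2$.
\end{proof}

\subsection{A Potential for Parallel Cuts}\label{sec:pot}

For a distribution $\pi$ on subsets $S\subseteq V$ and for $a,c\in V$, write
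\[
y_\pi(a)=\Pr[a\in S],\qquad \pi(a,c)=\Pr[a\in S,\ c\notin S],\qquad \delta_\pi(a,c)=\pi(a,c)+\pi(c,a).
\]
The \emph{slack} of a pair $e=(v,u)$ is $s_\pi(e)=y_\pi(u)-y_\pi(v)=\pi(u,v)-\pi(v,u)$. If $\pi$ is supported on $\{e\}$-closed sets, then $s_\pi(e)=\delta_\pi(e)$. Put $\Lambda=\ln(40n)$ and $\eta=1/(320\Lambda)$, and call $e$ \emph{bad} for $\pi$ if $s_\pi(e)<\eta\,\delta_\pi(e)$.

We want a potential whose maximum falls whenever bad pairs are confirmed, by an amount that adds up over a matching. Let $g(z)=z+\ln(1+z)$. For a scale $\sigma>0$ define
\[
\rho_\pi(a,c)=g\big(\pi(a,c)/\sigma\big)+g\big(\pi(c,a)/\sigma\big).
\]
Since $g$ is increasing and concave with $g(0)=0$, the function $\rho_\pi$ is a pseudometric and is concave in $\pi$. Also $\delta_\pi/\sigma\le\rho_\pi\le2\delta_\pi/\sigma$.

Each vertex $a$ has a \emph{multiplicity} $\omega_a\in\{1,2\}$. For $C\subseteq V$ let
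\[
\Psi_\sigma(C,\pi)=\min_x\sum_{a\in C}\omega_a\ln\frac1{Z_a(x,\pi)},\qquad\text{where}\quad Z_a(x,\pi)=\sum_{c\in V}x(c)\,e^{-\rho_\pi(a,c)}\le1
\]
and $x$ ranges over the distributions on $V$. This measures how widely $\pi$ scatters $C$ at resolution $\sigma$.

The potential also depends on a \emph{history}, a sequence of distributions $\pi_1,\dots,\pi_{t-1}$. For $\theta\ge1$, the history defines a random partition $\mathcal Q_\theta$ of $V$. Start from $\{V\}$, and for each $i<t$, independently with probability $1/\theta$, draw $S\sim\pi_i$ and split every part by $S$. Define
\[
\Phi(\pi)=\sum_{\sigma,\theta}\frac\sigma\theta\;\E\sum_{C\in\mathcal Q_\theta}\Psi_\sigma(C,\pi),
\]
where $\sigma\in[n^{-3},1]$ and $\theta\in[1,n^3]$ range over the powers of two. The function $\Phi$ is continuous and nonnegative.

\begin{lemma}\label{lem:range}
The value $\Phi(\pi)$ does not increase when the history is extended or a multiplicity is lowered. If $\Phi_i$ denotes the potential with history $\pi_1,\dots,\pi_{i-1}$ and any multiplicities, then $\sum_{i\le t}\Phi_i(\pi_i)=O(n\log^3n)$.
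\end{lemma}

\begin{proof}
Extending the history refines $\mathcal Q_\theta$, and the pieces of a part $C$ may all use the optimal $x$ of $C$. The claim about multiplicities holds because every term is nonnegative.

For the sum, take $x$ uniform on $C$. By Jensen's inequality,
\[
\sigma\,\Psi_\sigma(C,\pi)\le\frac4{|C|}\sum_{a,c\in C}\delta_\pi(a,c)=8\,\E_{S\sim\pi}\frac{|C\cap S|\,|C\setminus S|}{|C|}.
\]
Splitting $C$ by $S$ lowers $\sum_{C\in\mathcal Q_\theta}|C|\ln|C|$ by at least $2|C\cap S||C\setminus S|/|C|$, because $\ln(1/z)\ge1-z$. So the $(\sigma,\theta)$ term of $\Phi_i(\pi_i)$ is at most four times the expected decrease of this quantity at step $i$. The total decrease is at most $2n\ln(2n)$, and there are $O(\log^2n)$ choices of $(\sigma,\theta)$.
\end{proof}

\begin{lemma}\label{lem:drop}
Let $N$ be a matching of pairs. Suppose that each $e\in N$ has $\delta_\pi(e)\ge n^{-2}$ and is given a number $D(e)\in[1,n^2]$ with $D(e)\ge\sum_{i<t}\delta_{\pi_i}(e)$. Put $\ell(N)=\sum_{e\in N}\delta_\pi(e)/D(e)$.
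\begin{enumerate}
\item[(a)] $\Phi(\pi)=\tOm(\ell(N))$.
\item[(b)] Suppose that $\pi$ maximizes $\Phi$ over a convex set that contains $\pi'$. Let $\Phi'$ arise from $\Phi$ by lowering some multiplicities (possibly none). Suppose that for each $e\in N$, either
\begin{enumerate}
\item[(i)] $e$ is bad for $\pi$ and $s_{\pi'}(e)=\delta_{\pi'}(e)$, or
\item[(ii)] the multiplicities of both endpoints of $e$ were lowered.
\end{enumerate}
Then $\Phi(\pi)-\Phi'(\pi')=\tOm(\ell(N))$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $e=(v,u)\in N$, let $\theta_e$ be the power of two in $[2D(e),4D(e))$. By a union bound, $u$ and $v$ share a part of $\mathcal Q_{\theta_e}$ with probability at least $1/2$.

Suppose that $\rho_\pi(u,v)\ge1$. Then every $c$ is at distance at least $1/2$ from $u$ or from $v$, so $Z_u+Z_v\le1+e^{-1/2}$ for every $x$. Hence
\begin{equation}\label{eq:far}
\ln(1/Z_u)+\ln(1/Z_v)\ge1-e^{-1/2}.
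\end{equation}
Taking $\sigma\in(\delta_\pi(e)/2,\delta_\pi(e)]$ and summing over the disjoint pairs of $N$ proves (a).

For (b), let $\bar\pi=(\pi+\pi')/2$. Since $\Phi(\bar\pi)\le\Phi(\pi)$,
\[
\Phi(\pi)-\Phi'(\pi')\ge2\Phi(\bar\pi)-\Phi(\pi)-\Phi'(\pi').
\]
Fix $\sigma$ and a part $C$, and let $x$ be optimal for $\Psi_\sigma(C,\bar\pi)$. We use this $x$ for all three distributions. Unmarked, primed and barred symbols refer to $\pi$, $\pi'$ and $\bar\pi$ respectively. Then
\begin{equation}\label{eq:gap}
2\Psi_\sigma(C,\bar\pi)-\Psi_\sigma(C,\pi)-\Psi'_\sigma(C,\pi')\ \ge\ \sum_{a\in C}\Big[\omega_aJ_a+(\omega_a-\omega'_a)\ln\frac1{Z'_a}\Big],\qquad J_a=\ln\frac{Z_aZ'_a}{\bar Z_a^2}.
\end{equation}
Define the distribution $\bar P_a(c)=x(c)e^{-\bar\rho(a,c)}/\bar Z_a$, and define $P'_a$ likewise. Let $\Gamma=\bar\rho-(\rho+\rho')/2\ge0$. For any $A\subseteq V$, Cauchy--Schwarz gives
\[
\bar Z_a\sum_{c\in A}\bar P_a(c)\,e^{\Gamma(a,c)}=\sum_{c\in A}x(c)\,e^{-(\rho(a,c)+\rho'(a,c))/2}\le\sqrt{Z_aZ'_aP'_a(A)}.
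\]
It follows that
\begin{equation}\label{eq:cs}
J_a\ge2\,\E_{c\sim\bar P_a}\Gamma(a,c)\ge0\qquad\text{and}\qquad P'_a(A)\ge e^{-J_a}\bar P_a(A)^2.
\end{equation}
In particular, every summand in \eqref{eq:gap} is nonnegative.

We need two more facts. First, the triangle inequality shows that $\bar P_u$ and $\bar P_v$ agree pointwise up to a factor $e^{2\bar\rho(u,v)}$, and similarly for $P'$. Second, moving $x$ toward the point mass at $a\in C$ cannot lower the objective, so
\[
\sum_{a'\in C}\omega_{a'}e^{-\bar\rho(a',a)}/\bar Z_{a'}\le\sum_{a'\in C}\omega_{a'}\le4n.
\]
Thus $\E_{\bar P_a}e^{\bar\rho(a,c)}=1/\bar Z_a\le4n$. By Markov's inequality, the ball $A_a=\{c:\bar\rho(a,c)\le\Lambda\}$ has $\bar P_a(A_a)\ge0.9$.

Now fix $e=(v,u)\in N$, and write $\delta,\delta',\bar\delta$ for its three distances. We find a scale $\sigma\ge\eta\delta$, depending only on $e$, at which the summands of $u$ and $v$ in \eqref{eq:gap} total $\Omega(\log^{-4}n)$ whenever $u,v\in C$. The pair then contributes $\tOm(\sigma/\theta_e)=\tOm(\delta/D(e))$. Distinct pairs of $N$ use distinct summands, so (b) follows.

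\smallskip\noindent
{\bf Case 1: $\delta'\le2\eta\delta$.} Take $\sigma\in[40\eta\delta,80\eta\delta)$. Then $\bar\rho(u,v)\ge\delta/(2\sigma)>2\Lambda$, so $A_u$ and $A_v$ are disjoint. Also $\rho'(u,v)\le0.1$. By \eqref{eq:cs},
\[
0.81\,(e^{-J_u}+e^{-J_v})\le P'_u(A_u)+P'_v(A_v)\le e^{0.2},
\]
and so $J_u+J_v\ge0.4$.

\smallskip\noindent
{\bf Case 2: $\delta'>2\eta\delta$ and (ii) holds.} Take $\sigma\in(\delta'/2,\delta']$ and apply \eqref{eq:far} to $\pi'$.

\smallskip\noindent
{\bf Case 3: $\delta'>2\eta\delta$ and (i) holds.} Take $\sigma\in(\bar\delta/2,\bar\delta]$. Then $\bar\rho(u,v)\le4$, so $\bar P_u\ge e^{-8}\bar P_v$. Moreover
\[
s_{\pi'}(e)-s_\pi(e)>\delta'-\eta\delta>\delta'/2\ge\eta\bar\delta\ge\eta\sigma.
\]
For every $c$ we have $s_\pi(e)=\pi(u,c)-\pi(c,u)-\pi(v,c)+\pi(c,v)$. So one of these four probabilities, divided by $\sigma$, takes values $z$ under $\pi$ and $z'$ under $\pi'$ with $|z-z'|\ge\eta/4$. If $c\in A_v$, their mean $\bar z$ is at most $\Lambda+4$, and
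\[
g(\bar z)-\frac{g(z)+g(z')}2=-\frac12\ln\Big(1-\frac{(z-z')^2}{4(1+\bar z)^2}\Big)\ge\frac{\eta^2}{128(\Lambda+5)^2}.
\]
Thus $\Gamma(u,c)+\Gamma(v,c)=\Omega(\log^{-4}n)$ for all $c\in A_v$. By \eqref{eq:cs}, $J_u+J_v=\Omega(\log^{-4}n)$.
\end{proof}

\subsection{Cuts That Are Almost Closed on Average}\label{sec:solver}

Given a bijection $\tau:V\to\{1,\dots,2n\}$, let $\spn(v,u)=|\tau(u)-\tau(v)|$.

\begin{lemma}\label{lem:solver}
Let $\mathcal F$ be any family of subsets of $V$, let $\tau$ be any such bijection, and let $\log^{-O(1)}n\le\epsilon\le1$. With $\tO(n/d)$ batches we can reach one of two outcomes:
\begin{enumerate}
\item[(a)] no member of $\mathcal F$ is $G^-$-closed; or
\item[(b)] we have a distribution $\pi$ on $\mathcal F$ with $y_\pi(v)-y_\pi(u)\le\epsilon\spn(v,u)/n$ for all $(v,u)\in G^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
First query all pairs of span at most $d$, which takes $O(n/d)$ batches. Put $p=12\ln n/\eta$ and $K=\lceil pn/(\epsilon d)\rceil=\tO(n/d)$. Start with the empty history and all multiplicities equal to $2$. When the history is $\pi_1,\dots,\pi_{t-1}$, let
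\[
D_t(e)=\frac{p\,\spn(e)}d+\sum_{i<t}\delta_{\pi_i}(e).
\]
Let $\ell_t(e,\pi)$ be $\delta_\pi(e)/D_t(e)$ if $e$ is bad for $\pi$, and $0$ otherwise. An open pair has $\ell_t\le1/p$. Give it the weight $w(e)=\exp\big(p\sum_{i<t}\ell_i(e,\pi_i)\big)$, and let $W=w(U)$.

Repeat the following until the history has length $K$.
\begin{enumerate}
\item If no member of $\mathcal F$ is $G^-$-closed, stop with outcome (a). Otherwise let $\pi$ maximize $\Phi$ among the distributions on the $G^-$-closed members of $\mathcal F$, and let $\Phi^*=\Phi(\pi)$.
\item If $\sum_{e\in U}w(e)\ell_t(e,\pi)\le W/(pt)$, append $\pi_t=\pi$ to the history.
\item Otherwise perform one \emph{repair}, described below.
\end{enumerate}
At the end, output the average of $\pi_1,\dots,\pi_K$.

\smallskip\noindent
{\bf Correctness.} Since $e^z\le1+2z$ on $[0,1]$, appending $\pi_t$ multiplies $W$ by at most $1+2/t$. Queries only lower $W$. So at all times $W\le n^2(K+1)(K+2)/2\le n^6$.

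Let $e$ be in the final $G^+$. If $\spn(e)\le d$, then $e$ was confirmed at the start, and all its slacks are nonnegative. Suppose that $\spn(e)>d$. A confirmed pair is never bad, so the bound on $W$ gives $\sum_t\ell_t(e,\pi_t)\le6\ln n/p=\eta/2$. Hence the sum $\Delta$ of $\delta_{\pi_t}(e)$ over the steps at which $e$ is bad satisfies $\Delta\le\eta D_{K+1}(e)/2$. Therefore
\[
\sum_{t\le K}s_{\pi_t}(e)\ge\eta\big(D_{K+1}(e)-D_1(e)-\Delta\big)-\Delta\ge-\eta D_1(e).
\]
Dividing by $K$ gives (b).

\smallskip\noindent
{\bf Repairs.} By Lemma~\ref{lem:range}, $\Phi^*$ never increases during the run. Applying that lemma with the current $\pi$ in the role of $\pi_t$ gives
\begin{equation}\label{eq:phi}
\Phi^*=\tO(n/t).
\end{equation}
Suppose that the test in step 2 fails. The pairs with $\ell_t<1/(2pt)$ contribute less than half of the sum. So for some power of two $\mu$ with $1\le\mu\le2t$, the set
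\[
B=\{e\in U:\ \mu/(2pt)\le\ell_t(e,\pi)<\mu/(pt)\}
\]
has $w(B)=\tOm(W/\mu)$. Every $e\in B$ is bad and has $\delta_\pi(e)\ge1/(2K)\ge n^{-2}$, so Lemma~\ref{lem:drop} applies with $D=D_t$. By part (b), confirming a matching of size $k$ in $B$ either leads to outcome (a) or lowers $\Phi^*$ by $\tOm(k\mu/t)$.

A repair uses one batch. Unless it leads to outcome (a), it achieves one of the following:
\begin{equation}\label{eq:progress}
\Phi^*\text{ falls by }\tOm(d/t),\qquad\text{or}\qquad W\text{ falls by }\tOm(Wd/n).
\end{equation}
There are three kinds of repair.

\emph{Small violations: $\mu\le d$, or queries are one-sided and $B$ contains a pair of span greater than $d^2$.} Such a pair has $\ell_t<1/(pd)$, which gives $\mu\le2K/d=\tO(n/d^2)=\tO(d)$. This is the only place where we use $d\ge n^{1/3}$. So $\mu=\tO(d)$ in either case. Apply Lemma~\ref{lem:probe} with $k=\lceil d/\mu\rceil$, for which $d\le k\mu=\tO(d)$. If it confirms a matching, $\Phi^*$ falls by $\tOm(d/t)$. Otherwise $W$ falls by
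\[
\tOm\Big(W\min\Big(\frac1\mu,\frac{d^2}{k\mu n}\Big)\Big)=\tOm(Wd/n),
\]
where we used $\mu\le2K=\tO(n/d)$.

\emph{Large violations, one-sided queries: $\mu>d$ and all pairs of $B$ have span at most $d^2$.} Pick $(v,u)\in B$. Query individually all the pairs of span at most $d^2$ that contain $v$ or $u$, of which there are at most $4d^2$. Then set $\omega_v=\omega_u=1$. Multiplicities are lowered only here, so both were $2$: otherwise $(v,u)$ would already have been settled. By Lemma~\ref{lem:drop}(b)(ii), $\Phi^*$ falls by $\tOm(\mu/t)$.

\emph{Large violations, two-sided queries: $\mu>d$.} By Lemma~\ref{lem:drop}(a) and \eqref{eq:phi}, every matching in $B$ has size $\tO(n/\mu)$. So $B$ has a vertex cover of that size. Take the $d^2$ cover vertices with the largest incident weight in $B$ (or all of them), and list up to one neighbor of each along $B$. If we find an edge, $\Phi^*$ falls by $\tOm(\mu/t)$. Otherwise $W$ falls by $\tOm(\min(1,d^2\mu/n)\,w(B))=\tOm(Wd/n)$.

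\smallskip\noindent
{\bf Counting.} By \eqref{eq:phi}, the first alternative of \eqref{eq:progress} occurs $\tO(n/d)$ times while $t$ stays between two consecutive powers of two. The weight $W$ starts at $n^2$ or less, grows by a total factor of at most $n^4$, and is at least $1$ whenever a repair is needed. So the second alternative also occurs $\tO(n/d)$ times.
\end{proof}

\subsection{Flows in a Hierarchy}\label{sec:flow}

The error in Lemma~\ref{lem:solver} is harmless for a flow whose paths have total span $\tO(n)$. We now arrange for such a flow to exist.

Fix a matching $M\subseteq G^-$, and let $T_0$ be the set of matched right vertices. Each $a\in T_0$ has a \emph{matching arc} from $a$ to its partner $M(a)$. Let $\partial(S)$ be the number of matching arcs that leave $S$, and write $\bal(Q,S)=\min(|Q\cap S|,|Q\setminus S|)$. We use the integer parameters
\[
\kappa=\lceil\log_2n\rceil+1,\qquad b=512\gamma\kappa,\qquad h=4b^2\kappa,
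\]
where $\gamma=O(\log^2n)$ is the length of the game in Section~\ref{sec:level}.

\begin{definition}
A \emph{hierarchy of height $i\le\kappa$} consists of sets $T_1,\dots,T_i\subseteq T_0$ and ordered partitions $\mathcal P_0,\dots,\mathcal P_{i-1}$ of $V$. Put
\[
f_0(S)=h\,\partial(S),\qquad f_{j+1}(S)=f_j(S)+\sum_{C\in\mathcal P_j}\bal\big((C\cap T_j)\setminus T_{j+1},S\big).
\]
We require the following for each $j<i$.
\begin{enumerate}
\item[(H1)] $|T_{j+1}|\le|T_j|/2$.
\item[(H2)] No $(v,u)\in G^+$ has $u$ in an earlier part of $\mathcal P_j$ than $v$. If $M(a)$ is in an earlier part of $\mathcal P_j$ than $a$, then $a\in T_{j+1}$.
\item[(H3)] $f_{j+1}(S)\le(1+1/\kappa)f_j(S)$ for every $G^-$-closed $S$.
\end{enumerate}
\end{definition}

Further queries preserve these properties. The \emph{level} of $a\in T_0$ is the largest $j\le i$ with $a\in T_j$. For $j<i$, a \emph{$j$-cell} is a part of the common refinement of $\mathcal P_j,\dots,\mathcal P_{i-1}$. A \emph{group} of a set $C\subseteq V$ consists of the vertices of level $j$ in $C\cap Z$, for some $j<i$ and some $j$-cell $Z$.

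Let $\alpha$ and $\beta$ be nonnegative integer supplies and demands on $V$, bounded by a polynomial in $n$. For $H\in\{G^-,G^+\}$ we form a network on $C$. It has the following arcs:
\begin{itemize}
\item arcs from a source with capacities $\alpha$, and arcs to a sink with capacities $\beta$;
\item an \emph{edge arc} $v\to u$ of infinite capacity for each $(v,u)\in H$ inside $C$;
\item each matching arc inside $C$, with capacity $h$;
\item for each group of $C$, arcs of capacity $1$ in both directions between its members and a new vertex, its \emph{hub}.
\end{itemize}
Let $F_C(H)$ be the maximum flow value. Placing each hub on the cheaper side of a cut, we get
\[
F_C(H)=\min_S\big[\alpha(C\setminus S)+\beta(S)+f_C(S)\big].
\]
Here $S\subseteq C$ ranges over the sets closed for the pairs of $H$ inside $C$, and
\[
f_C(S)=h\cdot\#\{\text{matching arcs from $S$ to }C\setminus S\}+\sum_{Q\text{ a group of }C}\bal(Q,S).
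\]
The function $f_C$ is nonnegative and submodular. Each group of level $j$ lies in a set $(C'\cap T_j)\setminus T_{j+1}$ with $C'\in\mathcal P_j$, and $\bal(\cdot,S)$ is superadditive on disjoint sets. So for every partition $\mathcal P$ of $V$,
\begin{equation}\label{eq:sum}
\sum_{C\in\mathcal P}f_C(S\cap C)\le f_i(S).
\end{equation}

\begin{lemma}\label{lem:flow}
Suppose we have a hierarchy of height $i$, a partition $\mathcal P$ of $V$, supplies $\alpha$, and demands $\beta$ that vanish on $T_0\setminus T_i$. Write $F^\pm=\sum_{C\in\mathcal P}F_C(G^\pm)$, and let $\log^{-O(1)}n\le\zeta\le1$. With $\tO(n/d)$ batches we can reach a state in which
\[
F^+-F^-\le\zeta\,(F^++|T_i|).
\]
\end{lemma}

\begin{proof}
Ignore all pairs that are not inside a part of $\mathcal P$. An OR query to the remaining subgraph is an OR query to $G$, so Lemma~\ref{lem:solver} applies to this subgraph.

Let $\tau$ order $V$ lexicographically by $\mathcal P_{i-1},\dots,\mathcal P_0$, breaking ties with left vertices first. Cells are then intervals. By (H2), every edge arc goes forward. If the matching arc of a vertex of level $j<i$ goes backward, it stays in its $j$-cell. Indeed, otherwise it would go backward in some $\mathcal P_{j'}$ with $j'\ge j$, and its tail would lie in $T_{j'+1}$.

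Put $m=\lceil2(h+1)/\zeta\rceil$ and $\epsilon=\zeta/(4+8m\kappa)$. Let $c(S)=\alpha(V\setminus S)+\beta(S)+\sum_{C\in\mathcal P}f_C(S\cap C)$. We apply Lemma~\ref{lem:solver} to the families $\{S:c(S)\le z\}$, with binary search over the integers $z$. For $z=-1$ the outcome is (a). For $z=\alpha(V)$ it is (b), since $\emptyset$ is closed. So we find a $z$ for which $z-1$ gave (a) and $z$ gave a distribution $\pi$ as in (b). Both outcomes persist under further queries, and the first implies $F^-\ge z$.

Take a maximum flow for the final $G^+$ and decompose it into simple paths. View each path as a sequence of vertices of $V$. We shorten it, treating the groups one at a time. If the current path has more than $2m$ vertices in a group, choose uniformly one of the first $m$ of them and one of the last $m$. Replace the segment between these two by a jump through the hub. Let $\phi$ be the expected resulting flow, which has value $F^+$.

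Originally at most $h+1$ units pass through a vertex of a group, since it has no demand. On each path through it, the vertex is chosen with probability at most $1/m$. So $\phi$ exceeds the capacity of each hub arc by at most $\zeta/2$, and it respects all other capacities.

A shortened path has at most $2m$ vertices of level $j$ in each $j$-cell. Every backward step is a matching arc or a jump, and it stays in the $j$-cell if it starts at level $j<i$. So the steps that start at level $j<i$ move backward by at most $2m\cdot2n$ in total. A step that starts in $T_i$ is a matching arc and moves backward by less than $2n$, and these arcs together carry at most $h|T_i|$ units. On each path, the forward movement exceeds the backward movement by less than $2n$. Summing over the edge arcs, we obtain
\[
\sum_e\phi(e)\spn(e)\le2n\big((1+2m\kappa)F^++h|T_i|\big).
\]
For any $S\subseteq V$, the value of $\phi$ is its net flow across the cut given by $S$, with the hubs placed optimally. Hence
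\[
F^+\le(1+\zeta/2)\,c(S)+\sum_{(v,u)}\phi(v,u)\big(\mathbf 1_S(v)-\mathbf 1_S(u)\big).
\]
Taking the expectation over $S\sim\pi$ gives
\[
F^+\le(1+\zeta/2)z+2\epsilon\big((1+2m\kappa)F^++h|T_i|\big)\le(1+\zeta/2)z+\zeta F^+/2+\zeta|T_i|.
\]
The lemma follows from $z\le F^-\le F^+$.
\end{proof}

\subsection{Building the Hierarchy}\label{sec:level}

The \emph{cut-matching game} is played on an even number of tokens, here at most $n^2$. In each move the cut player names a bisection, and the opponent names a perfect matching across it. Khandekar, Rao and Vazirani \cite{KRV09} show that within $\gamma=O(\log^2n)$ moves the cut player can make the union of the matchings have expansion at least $1/2$. This means that every set of tokens is crossed by at least $\frac12\min(|A|,|\bar A|)$ matching edges, counted with multiplicity, where $A$ is the set and $\bar A$ its complement. Their strategy is randomized and succeeds with positive probability against every opponent. The game is finite and has perfect information, so a deterministic winning strategy exists too.

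\begin{lemma}\label{lem:level}
A hierarchy of height $i$ with $T_i\ne\emptyset$ can be extended to height $i+1$ with $\tO(n/d)$ batches.
\end{lemma}

\begin{proof}
By (H1), $i<\kappa$. Call the vertices of $T=T_i$ \emph{terminals}. We maintain an ordered partition $\mathcal P$, initially $\{V\}$ with its single part active, and a set $X\subseteq T_0$, initially empty. They will become $\mathcal P_i$ and $T_{i+1}$.

An active part $C$ with $k$ terminals plays the game on $bk$ tokens, with $b$ tokens placed at each terminal. A move takes two \emph{stages}. One tries to send a unit of flow from each token of the first half of the bisection to the tokens of the second half, and the other does the reverse. So in each stage $\alpha(C)=\beta(C)=bk/2$. Inactive parts have no supply or demand.

All active parts perform a stage together, by one application of Lemma~\ref{lem:flow} with $\zeta=1/(16\gamma b^2\kappa)$. Each active part $C$ then takes the first of the following actions that applies.
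\begin{enumerate}
\item \emph{Continue}, if $F_C(G^-)\ge bk/2-2k$. An integral maximum flow gives a directed matching between the two halves. Complete it to a perfect matching with at most $2k$ \emph{fake} arcs. The matching from the first stage of a move is the opponent's reply. After $\gamma$ moves, $C$ is \emph{finished} and becomes inactive.
\item \emph{Split}, if $F_C(G^+)\le bk/2-k$. Let $S\subseteq C$ be a minimum cut for $G^+$. Replace $C$ by $C\setminus S$ and $S$, in this order, and start new games in both. Add to $X$ the tails of the matching arcs from $S$ to $C\setminus S$.
\item \emph{Give up}. Add the terminals of $C$ to $X$ and make $C$ inactive. In this case $F_C(G^+)-F_C(G^-)>k$.
\end{enumerate}
Splitting preserves (H2), since $S$ is closed for the pairs of $G^+$ inside $C$.

In a split we have $\alpha(S)\ge k$ and $\beta(C\setminus S)\ge k$, so each side has at least $k/b$ terminals. A terminal therefore lies in at most $b\ln n+1\le b\kappa$ successive parts, and there are at most $2\gamma b\kappa$ stages. This proves the bound on batches.

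A split adds at most $bk/(2h)$ vertices to $X$, so all splits together add at most $b^2\kappa|T|/(2h)=|T|/8$. By Lemma~\ref{lem:flow}, the parts that give up in one stage have at most $\zeta(b|T|/2+|T|)\le\zeta b|T|$ terminals. Over all stages this is at most $|T|/8$.

It remains to prune the finished parts. Let $C$ be one of them, with $k$ terminals. Call $S\subseteq C$ \emph{closed} if it is closed for the pairs of $G^-$ inside $C$, and put $\varphi=f_C/\kappa$. The $2\gamma$ directed matchings of $C$ form an Eulerian digraph on the tokens. By expansion, at least $\frac b4\bal(C\cap T,S)$ of its arcs leave the tokens of $S$. At most $4\gamma k$ arcs are fake. If $S$ is closed, each stage contributes at most $f_C(S)$ other leaving arcs, since their flow paths cross the cut. By the choice of $b$, every closed $S$ therefore satisfies
\begin{equation}\label{eq:almost}
\bal(C\cap T,S)\le\varphi(S)/4+k/32.
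\end{equation}

Let $Y$ maximize $|Y\cap T|-\varphi(Y)$ among the closed sets with at most $2k/3$ terminals. Comparing with $\emptyset$ gives $\varphi(Y)\le|Y\cap T|$. Also $\bal(C\cap T,Y)\ge|Y\cap T|/2$, so \eqref{eq:almost} gives $|Y\cap T|\le k/8$. If $S$ is closed and has at most $k/2$ terminals, then $S\cup Y$ is a competitor of $Y$. By submodularity,
\[
|(S\setminus Y)\cap T|\le\varphi(S\cup Y)-\varphi(Y)\le\varphi(S).
\]
The same argument applies to complements, with intersections in place of unions. It gives a set $Y'\subseteq C$ with at most $k/8$ terminals such that $|((C\setminus S)\setminus Y')\cap T|\le\varphi(S)$ whenever $S$ is closed and $C\setminus S$ has at most $k/2$ terminals. Add the terminals of $Y\cup Y'$ to $X$. Now every closed $S$ satisfies
\[
\bal\big((C\cap T)\setminus X,S\big)\le f_C(S)/\kappa.
\]
This also holds trivially for the parts that gave up. Summing over the parts and using \eqref{eq:sum} proves (H3). Finally $|X|\le|T|(\frac18+\frac18+\frac14)$, which is (H1).
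\end{proof}

\subsection{An $\tO(n/\sqrt q)$-Round Algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Given a matching $M\subseteq G^-$, start from the hierarchy of height $0$ and apply Lemma~\ref{lem:level} until $T_i=\emptyset$. By (H1) this happens for some $i\le\kappa$. By (H3), every $G^-$-closed $S$ then has $f_i(S)\le3h\,\partial(S)$.

Apply Lemma~\ref{lem:flow} with $\mathcal P=\{V\}$ and $\zeta=1/2$. Give supply $h$ to each unmatched left vertex and demand $h$ to each unmatched right vertex. As $T_i$ is empty, we obtain $F^-\ge F^+/2$.

Without its hubs, the network for $H$ is the residual network of $M$ scaled by $h$, and its maximum flow is $h(\nu(H)-|M|)$. So $F^+\ge h(\nu(G^+)-|M|)$. By \eqref{eq:sum} and the bound on $f_i$, the hubs increase every finite cut for $G^-$ by a factor of at most $3$. So $F^-\le3h(\nu(G^-)-|M|)$. Altogether,
\[
\nu(G^-)-|M|\ge\tfrac16\big(\nu(G^+)-|M|\big)\ge\tfrac16\big(\nu(G)-|M|\big).
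\]
Replace $M$ by a maximum matching of $G^-$ and repeat. Starting from $M=\emptyset$, we reach a maximum matching of $G$ after $O(\log n)$ repetitions. The total cost is $\tO(n/d)$ batches, and each batch fits in $O(\log n)$ rounds of $q$ queries.
\end{proof}

\section{The Lower Bound}

The adversary of \cite{N21} separates big queries from small ones. Ours treats all queries alike, and bounds the expected number of pairs that a query refutes.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The adversary maintains a growing set $C$ of vertices, the \emph{cover}, and a growing set of refuted pairs. Both start empty. In each round it first enlarges $C$. It then answers each query by scanning the pairs at the queried vertex in the requested order, skipping those refuted earlier. It returns the first pair with an endpoint in $C$ and refutes all the pairs scanned before it. If there is no such pair, it refutes all the scanned pairs and reports that there is no neighbor.

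A pair with an endpoint in $C$ is never refuted afterwards. So at the end all answers are consistent with two graphs. The graph $G_1$ consists of all unrefuted pairs, and the graph $G_0$ consists of the unrefuted pairs with an endpoint in $C$. Clearly $\nu(G_0)\le|C|$.

Fix the $q$ queries of a round. Let $X$ contain each of the $2n$ vertices independently with probability $p$, and let $N(X)$ be the number of pairs that would be newly refuted if the cover became $C\cup X$. The pairs scanned by one query have distinct endpoints on the opposite side, so each stops the scan with conditional probability at least $p$. Therefore
\[
\E|X|=2pn,\qquad\E N(X)\le q/p.
\]

\noindent
{\bf Part 1.} We may assume that $6r\sqrt q<n$. Take $p=\sqrt q/n$, and in each round choose $X$ with
\[
|X|+4N(X)/n\le2pn+4q/(pn)=6\sqrt q.
\]
Charge each of the $N(X)$ pairs to both of its endpoints. Call a vertex \emph{heavy} if its total charge so far, including this round, exceeds $n/2$. Before answering, add $X$ and all heavy vertices to $C$.

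Enlarging the cover only shortens the scans, so every pair that is actually refuted has been charged. No pair at a vertex is refuted in or after the round in which that vertex becomes heavy. Thus every vertex has degree at least $n/2$ in $G_1$, and $G_1$ has a perfect matching by Hall's theorem. The number of heavy vertices is at most the sum of $4N(X)/n$ over the rounds. So $\nu(G_0)\le|C|\le6r\sqrt q$.

\smallskip\noindent
{\bf Part 2.} Take $p=4rq/n^2$. We may assume that $p\le1$, as otherwise the claim is empty. By Markov's inequality, in each round some $X$ has both $|X|\le4pn$ and $N(X)\le2q/p$. Add this $X$ to $C$. Then $\nu(G_0)\le4pnr=16r^2q/n$.

At most $2rq/p=n^2/2$ pairs are refuted in total. The $n^2$ pairs split into $n$ perfect matchings, and one of these loses at most $n/2$ pairs. So $\nu(G_1)\ge n/2$, which is at least $n^2/(32r^2q)$ times $\nu(G_0)$.
\end{proof}

\end{document}
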